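# Hypereuclidean manifolds and the reflection trick

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study half-spaces in the universal cover of a closed aspherical manifold obtained by the Davis reflection trick. We show that this cover is always hypereuclidean, with no assumption on the group and no stabilization. Then we construct an equivariant family of proper Lipschitz maps of degree one, parametrized by the walls. It follows that every cohomology class vanishing on the chambers is a proper Lipschitz class, and that the cover is equivariantly hypereuclidean when the boundary of a chamber is connected. Finally we show that such manifolds can contain expanders, which answers a question of Dranishnikov, and that in this case the family does not extend over the chambers.

## §1 Introduction

An open oriented Riemannian $n$-manifold is called *hypereuclidean* if it has a proper Lipschitz map of degree one onto $\mathbf R^n$. This notion comes from the work of Gromov and Lawson on scalar curvature [G-L], [G1]. For the universal cover of a closed aspherical manifold it implies that the Roe index map is injective and that zero is in the spectrum of the Laplacian [Ro], [Lo]. Connes, Gromov and Moscovici showed that equivariant families of such maps give homotopy invariant higher signatures [C-G-M].

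Dranishnikov [Dr1] proved that if the fundamental group $\Gamma$ has finite asymptotic dimension, then the universal cover becomes hypereuclidean after multiplication by some $\mathbf R^k$. He obtained this in an equivariant form, which he called $\Gamma$-hypereuclidean. His application to a geometrically finite group $\pi$ goes through the Davis trick [Da1], which makes $\pi$ a retract of the fundamental group of a closed aspherical manifold. We call the manifolds produced by this trick *reflection manifolds*. Their fundamental groups have finite asymptotic dimension when $\pi$ does [B-D].

Expanders seemed to set the limit of this method. Dranishnikov proved that an asymptotically piecewise Euclidean space contains no expander. He asked whether every hypereuclidean or hyperspherical manifold is asymptotically piecewise Euclidean [Dr1, Problem 6.6]. A positive answer would have ruled out the hypersphericity approach for the aspherical manifolds containing expanders [G2], [Sa], [Os]. Later he showed that expanders do obstruct a family version of the hypereuclidean property [Dr2]; see also [Dr3]. Two neighboring problems were settled recently. The Gromov–Lawson conjecture is true [O2], and the coarse Novikov conjecture fails for some spaces of bounded geometry [O1].

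In this paper we show that for reflection manifolds neither the finiteness of the asymptotic dimension nor the factor $\mathbf R^k$ is needed. In §2 we prove that every face of a chamber is surrounded by finitely many half-spaces whose depth tends to infinity. In §3 we apply this to a corner and conclude that the universal cover of every reflection manifold is hypereuclidean.

The main construction is in §4. We glue the nerves of these families of half-spaces and obtain a Lipschitz family of degree one over the union of all walls. As a result, every cohomology class that vanishes on the chambers is a proper Lipschitz class. In §5 we prove the $\Gamma$-hypereuclidean property. Thus the hypothesis of the Descent Principle used in [Dr1] holds for a reflection manifold over every geometrically finite group. In §6 we answer Problem 6.6 in the negative. The same examples show that a $\Gamma$-hypereuclidean manifold need not carry a Lipschitz family over all of its points.

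We point out what is not achieved here. We do not decide whether the universal cover of an arbitrary closed aspherical manifold is hypereuclidean. Nor do we prove the Novikov Conjecture for $\pi$: the nonzero classes that come from $\pi$ do not vanish on the chambers.

The use of separating hypersurfaces to construct Lipschitz maps goes back to [G-L], and walls were used for coarse embeddings of Coxeter groups in [D-J]. A K-theoretic relative of §4 is the work of Kasparov and Skandalis on groups acting on buildings [K-S].

## §2 Half-spaces

We recall the construction of Davis. Let $N$ be a compact connected oriented smooth aspherical $n$-manifold with nonempty boundary, $n\ge3$, and let $\pi=\pi_1(N)$. Fix a smooth flag triangulation $L$ of $\partial N$. Let $\tilde L$ be its lift to the boundary of the universal cover $\tilde N$, and let $S$ be the vertex set of $\tilde L$.

For $s\in S$ we denote by $F_s\subset\partial\tilde N$ the dual cell of $s$. For a simplex $\tau$ of $\tilde L$ the set $F_\tau=\bigcap_{s\in\tau}F_s$ is a cell of dimension $n-|\tau|$. By $\operatorname{lk}\tau$ we mean the finite set of vertices of the link of $\tau$. For $y\in\tilde N$ put $\tau(y)=\{s\mid y\in F_s\}$.

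Let $W$ be the right-angled Coxeter group generated by $S$, in which two generators commute when they are adjacent. Let $W_T$ be the subgroup generated by $T\subset S$. We set
$$X=(W\times\tilde N)/\!\sim,\qquad (w,y)\sim(w',y)\iff w^{-1}w'\in W_{\tau(y)} .$$
The group $G=W\rtimes\pi$ acts on $X$. The translates $w\tilde N$ are the *chambers*. The conjugates of the generators are the *reflections*, and the fixed set $X^r$ of a reflection $r$ is a *wall*. We use the following standard facts [Da1], [Da2].

1. $X$ is a contractible smooth manifold, and $G$ acts on it smoothly, properly and cocompactly. The stabilizer of $y\in\tilde N$ is $W_{\tau(y)}$. Near $y$ there are coordinates in which the elements of $\tau(y)$ are reflections in coordinate hyperplanes.

2. Every finite subgroup of $W$ is conjugate into $W_\tau$ for a simplex $\tau$. The only reflections in $W_\tau$ are the elements of $\tau$. The centralizer of $W_\tau$ in $W$ is $W_\tau\times W_{\operatorname{lk}\tau}$.

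3. Every wall divides $X$ into two open sets, called *half-spaces*. If $w=s_1\cdots s_m$ is a reduced word, then the walls separating $\tilde N$ from $w\tilde N$ are the $m$ distinct walls of the reflections
$$r_i=(s_1\cdots s_{i-1})s_i(s_1\cdots s_{i-1})^{-1}.$$
For $w\neq1$ the set $In(w)=\{s\in S\mid |ws|<|w|\}$ is a simplex of $\tilde L$.

Let $V$ be the vertex set of $L$. Let $\Gamma$ be the kernel of the homomorphism $G\to(\mathbf Z/2)^V$ that kills $\pi$ and takes each $s$ to the basis element given by the vertex under $s$. The group $\Gamma$ acts on $X$ freely, preserves the orientation, and retracts onto $\pi$.

DEFINITION. The closed aspherical manifold $M=X/\Gamma$ is the *reflection manifold* over $N$. It is a union of $2^{|V|}$ copies of $N$, which we call the chambers of $M$.

We fix a $G$-invariant Riemannian metric on $X$. For $s\in S$ we denote by $h_s^+$ and $h_s^-$ the two sides of $X^s$, where $h_s^+$ contains the interior of $\tilde N$.

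**Lemma 2.1.** *Every nonempty intersection $O$ of finitely many half-spaces is contractible.*

*Proof.* We follow Davis' proof that $X$ is contractible. Let $T=\{w\in W\mid \operatorname{Int}w\tilde N\subset O\}$. After a translation we may assume that $1\in T$. If $w\in T$ and $s\in In(w)$, then every wall separating $\tilde N$ from $ws\tilde N$ also separates $\tilde N$ from $w\tilde N$. Hence $ws\in T$.

We build $Y=\bigcup_{w\in T}w\tilde N$ by adding chambers in order of length. Let $w\in T$, $w\neq1$. Suppose that a point $wy$ lies in $w'\tilde N$, where $w'\ne w$ and $|w'|\le|w|$. Then $w$ is not the unique shortest element of the coset $wW_{\tau(y)}$, and so $\tau(y)$ meets $In(w)$. Conversely, $wF_s\subset ws\tilde N$ for $s\in In(w)$.

Therefore $w\tilde N$ meets the other chambers of $Y$ of length at most $|w|$ exactly in $\bigcup_{s\in In(w)}wF_s$, and this set lies in chambers of smaller length. It is a translate of a regular neighborhood of a simplex in $\tilde L$, so it is contractible. Since $\tilde N$ is contractible, so is $Y$.

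In the coordinates of (1) the set $O$ is locally an intersection of open coordinate half-spaces, and $Y$ is its closure. Thus $Y$ is a manifold with boundary whose interior is $O$. Hence $O$ is homotopy equivalent to $Y$. ∎

For a simplex $\tau$ we put $X^\tau=\bigcap_{s\in\tau}X^s$.

**Lemma 2.2.**

(a) *There is $\epsilon>0$ such that any two disjoint walls are at distance at least $\epsilon$.*

(b) *$X^\tau=W_{\operatorname{lk}\tau}F_\tau$. In particular, walls are connected.*

(c) *For every $\tau$ and $r$ there is $R$ such that a point lying within distance $r$ of each $X^s$, $s\in\tau$, lies within distance $R$ of $X^\tau$.*

*Proof.* (a) Every point has a neighborhood that meets only the walls passing through this point. By cocompactness these neighborhoods have a positive Lebesgue number.

(b) The inclusion $\supset$ is clear. Let $wy\in X^\tau$ with $y\in\tilde N$. For $s\in\tau$ the reflection $w^{-1}sw$ belongs to $W_{\tau(y)}$, so it is a generator. Distinct generators have distinct images in the abelianization of $W$. Hence $w^{-1}sw=s$. Thus $y\in F_\tau$ and $w\in W_\tau\times W_{\operatorname{lk}\tau}$. It remains to note that $W_\tau$ fixes $y$.

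(c) Take a compact set $Q$ with $GQ=X$, and write the given point as $x=gq$ with $q\in Q$. For each $s\in\tau$ the element $g^{-1}sg$ moves $q$ by at most $2r$. Since the action is proper, there are only finitely many possibilities for the tuple $(g^{-1}sg)_{s\in\tau}$. The common fixed set of this tuple is the nonempty set $g^{-1}X^\tau$. So $d(x,X^\tau)=d(q,g^{-1}X^\tau)$ is bounded. ∎

A *face* is a set $C=wF_\tau$, where $w\in W$ and $\tau$ is a nonempty simplex. The faces form a regular cell decomposition of the union $Z$ of all walls, and there are finitely many $G$-orbits of faces.

For a face $C$ let $\mathcal H(C)$ be the set of half-spaces $h$ such that $h\cap C=\emptyset$ and $\partial h\cap C\neq\emptyset$. This set is finite, because
$$\mathcal H(F_\tau)=\{h_s^+,h_s^-\mid s\in\tau\}\cup\{h_s^-\mid s\in\operatorname{lk}\tau\}.$$
We define the *depth*
$$\ell_C(x)=\sum_{h\in\mathcal H(C)}d(x,X\setminus h).$$

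**Lemma 2.3.** *For every face $C$ the function $\ell_C$ is proper.*

*Proof.* We may assume that $C=F_\tau$. Let $\ell_C(x)\le r$. Then $d(x,X^s)\le r$ for all $s\in\tau$. By Lemma 2.2 the point $x$ is within distance $R$ of a point $wy$, where $w\in W_{\operatorname{lk}\tau}$ and $y\in F_\tau$. Hence
$$d(wy,X\setminus h_s^-)\le r+R\quad\text{for all } s\in\operatorname{lk}\tau. \tag{$*$}$$
Since $\operatorname{lk}\tau$ is finite, it suffices to bound the length of $w$.

Write $w=s_1\cdots s_m$ as a reduced word in $\operatorname{lk}\tau$, and let $r_i$ be as in (3). Let $h_i$ be the side of $X^{r_i}$ that contains the interior of $w\tilde N$.

Suppose that $i<j$ and the walls $X^{r_i}$, $X^{r_j}$ are disjoint. The wall $X^{r_i}$ is connected, and it meets the chamber $s_1\cdots s_{i-1}\tilde N$, which is disjoint from $h_j$. Hence it misses $h_j$. The set $h_j$ is connected by Lemma 2.1 and meets $h_i$. Therefore $h_j\subset h_i$. On the other hand, two half-spaces with distinct intersecting walls are not nested, by (1).

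Order the set $\{h_1,\dots,h_m\}$ by inclusion. The walls of incomparable elements intersect. Since the stabilizers are abelian, the corresponding reflections commute. By (2), a family of pairwise commuting reflections has at most $n$ members. By Dilworth's theorem there is a chain of length $p\ge m/n$. We may assume that its largest member $h_i$ is maximal in the whole set.

Then $X^{r_i}$ meets $X^{r_1},\dots,X^{r_{i-1}}$. So $r_i$ commutes with the product $r_{i-1}\cdots r_1=s_1\cdots s_{i-1}$. This means that $r_i=s_i$ and $h_i=h_{s_i}^-$.

The point $wy$ lies in the closure of every member of the chain. A path from $wy$ to $X\setminus h_i$ therefore meets all $p$ walls of the chain, and these are pairwise disjoint. By $(*)$ and Lemma 2.2(a) we obtain $(p-1)\epsilon\le r+R$. This bounds $m$. ∎

## §3 Hypereuclidean manifolds

**Theorem 3.1.** *The universal cover $X$ of every reflection manifold is hypereuclidean.*

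*Proof.* Take a simplex $\tau$ of $\tilde L$ with $n$ vertices. Its link is empty, and $X^\tau=F_\tau$ is a single point $c$. For $s\in\tau$ let $\delta_s$ be the signed distance to $X^s$:
$$\delta_s(x)=d(x,X\setminus h_s^+)-d(x,X\setminus h_s^-).$$
The map $f=(\delta_s)_{s\in\tau}:X\to\mathbf R^n$ is Lipschitz. It is proper by Lemma 2.3, since $\sum_s|\delta_s|=\ell_{\{c\}}$.

We have $f^{-1}(0)=\{c\}$. Let $(u_s)$ be the coordinates at $c$ given by (1), with $u_s>0$ on $h_s^+$. The functions $u_s$ and $\delta_s$ have the same sign. So the linear homotopy between $f$ and this chart has no zeros other than $c$. Hence $\deg f=\pm1$. If necessary, we change the sign of one coordinate. ∎

**Corollary 3.2.** *For every reflection manifold the Roe index map $K_*(X)\to K_*(C^*(X))$ is a split monomorphism, and zero belongs to the spectrum of the Laplacian on $L^2$-forms on $X$.*

*Proof.* Since $X$ is a contractible $n$-manifold, the map $f$ induces an isomorphism of locally finite homology and hence of K-homology. The Roe index map is natural for proper Lipschitz maps, and it is an isomorphism for $\mathbf R^n$. This gives the splitting. The second assertion holds for all complete hypereuclidean manifolds [Lo]. ∎

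Thus the reflection trick itself never produces a counterexample to the coarse Novikov conjecture or to the zero-in-the-spectrum conjecture, whatever the group $\pi$ is.

## §4 Lipschitz families

DEFINITION. Let $P\subset X$ be a $\Gamma$-invariant subpolyhedron. A *Lipschitz family* over $P$ is a continuous $\Gamma$-equivariant map $\alpha:P\times X\to TX$, $(z,x)\mapsto\alpha_z(x)\in T_zX$, such that

- the maps $\alpha_z:X\to T_zX$ are Lipschitz with a common constant;
- $|\alpha_z(x)|\to\infty$ uniformly as $d(z,x)\to\infty$.

The family has *degree one* if every $\alpha_z$ has degree one.

Our aim is to construct such a family over $Z$. We identify $Z$ with the barycentric subdivision of its decomposition into faces. Then a point $z\in Z$ has barycentric coordinates $t_C(z)$, and the faces $C$ with $t_C(z)>0$ form a chain.

We define a simplicial complex $K$ as follows. Its vertices are the pairs $(C,h)$ with $h\in\mathcal H(C)$. A set of vertices spans a simplex if its faces form a chain and its half-spaces have a common point. Forgetting $h$ gives an equivariant simplicial map $p:K\to Z$. The group $\Gamma$ acts freely on $K$, and $K/\Gamma$ is a finite complex.

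On the set where $\ell_C>0$ we have the partition of unity
$$\phi_{C,h}(x)=\frac{d(x,X\setminus h)}{\ell_C(x)},\qquad h\in\mathcal H(C).$$
By Lemma 2.3 and cocompactness the function
$$\mu(r)=\inf\{\ell_C(x)\mid t_C(z)>0,\ d(z,x)\ge r\}$$
tends to infinity. Choose $R_0$ with $\mu(R_0)>0$. For $d(z,x)\ge R_0$ we define
$$\Phi(z,x)=\sum_Ct_C(z)\sum_{h\in\mathcal H(C)}\phi_{C,h}(x)\,(C,h).$$
All half-spaces that occur in this sum with positive coefficients contain $x$. Hence $\Phi(z,x)\in K$. The map $\Phi$ is continuous and equivariant, and $p\Phi(z,x)=z$.

By $S(TX)$ we denote the unit sphere bundle of $X$. Since $X$ is contractible, the inclusion of any fiber into $S(TX)$ is a homotopy equivalence. So a map from the complement of a compact subset of $X$ to $S(TX)$ has a well defined degree at infinity.

**Lemma 4.1.** *There is a continuous $\Gamma$-map $\kappa:K\to S(TX)$ covering $p$ with the following properties.*

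(a) *The restrictions $\kappa:p^{-1}(z)\to S(T_zX)$ are Lipschitz with a common constant, for the $l_1$-metric on barycentric coordinates.*

(b) *For every $z\in Z$ the map $x\mapsto\kappa\Phi(z,x)$ has degree one at infinity.*

*Proof.* For a simplex $\sigma$ of $K$ let $A(\sigma)$ be the smallest of its faces, and let $B(\sigma)$ be the intersection of its half-spaces. The set $A(\sigma)$ is a cell, and $B(\sigma)$ is contractible by Lemma 2.1. They are disjoint, since $\sigma$ has a vertex of the form $(A(\sigma),h)$. Both sets decrease when $\sigma$ increases.

Let $D=\{(x,y)\in X\times X\mid x\ne y\}$. To a simplex $\sigma_0\subset\dots\subset\sigma_m$ of the barycentric subdivision of $K$ we assign the contractible set $A(\sigma_0)\times B(\sigma_0)\subset D$. This is an equivariant carrier. Since $\Gamma$ acts freely, induction on skeleta gives a $\Gamma$-map $(a,b):K\to D$ carried by it.

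The first projection $D/\Gamma\to M$ is a locally trivial bundle with fiber $X\setminus\{x\}$. This fiber is simply connected, as $n\ge3$, and a small sphere around $x$ carries all of its reduced homology. Thus the exponential map at a small radius is a fiberwise map $S(TM)\to D/\Gamma$ that is a homotopy equivalence on every fiber. By Dold's theorem [Do] it has a fiber homotopy inverse. In other words, there is a $\Gamma$-map $\theta:D\to S(TX)$ with $\theta(x,y)\in S(T_xX)$ such that each $\theta(x,\cdot)$ has degree one.

The $\Gamma$-maps $a$ and $p$ from $K$ to the contractible space $X$ are equivariantly homotopic. Lifting this homotopy, we deform $\theta\circ(a,b)$ to a $\Gamma$-map $\kappa'$ that covers $p$.

To achieve (a), embed $TM$ isometrically in a trivial bundle with fiber $\mathbf R^q$, and let $\Pi_z$ be the orthogonal projection onto $T_zX$. Approximate $\kappa':K/\Gamma\to\mathbf R^q$ within $1/2$ by a piecewise linear map $\kappa''$, and set
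$$\kappa(k)=\frac{\Pi_{p(k)}\kappa''(k)}{|\Pi_{p(k)}\kappa''(k)|}.$$
This map is homotopic to $\kappa'$ and satisfies (a).

The degree in (b) is locally constant in $z$. So it suffices to compute it when $z$ is the barycenter of a face $C$. In this case $p^{-1}(z)$ is the nerve of the cover $\mathcal H(C)$ of the open set $O=\bigcup_{h\in\mathcal H(C)}h$. The set $O$ is disjoint from $C$, and its complement is compact by Lemma 2.3.

On this nerve the map $a$ takes values in $C$ and the map $b$ takes values in $O$. Contracting $C$ to $z$, we see that the restriction of $\kappa$ to the nerve is homotopic in $S(TX)$ to $\theta(z,b(\cdot))$. By Lemma 2.1 the cover $\mathcal H(C)$ is good. The map $\Phi(z,\cdot):O\to p^{-1}(z)$ is the canonical map to the nerve, and $b$ is its usual homotopy inverse from the nerve theorem. Therefore $\kappa\Phi(z,\cdot)$ is homotopic on $O$ to $\theta(z,\cdot)$, which has degree one. ∎

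**Theorem 4.2.** *For every reflection manifold there is a Lipschitz family of degree one over the union of walls $Z$.*

*Proof.* Choose a nondecreasing 1-Lipschitz function $\lambda:\mathbf R_+\to\mathbf R_+$ that tends to infinity, vanishes on $[0,R_0+1]$, and satisfies $\lambda\le\mu$. We define
$$\alpha_z(x)=\lambda(d(z,x))\,\kappa\Phi(z,x),$$
and we put $\alpha_z(x)=0$ where the first factor vanishes. This map is continuous and equivariant. We have $|\alpha_z(x)|=\lambda(d(z,x))\to\infty$. By Lemma 4.1(b) every $\alpha_z$ has degree one.

The sets $\mathcal H(C)$ have bounded cardinality. So the local Lipschitz constant of $\phi_{C,h}$ at $x$ is at most $c/\ell_C(x)$, where $c$ does not depend on $C$, $h$ and $x$. By Lemma 4.1(a), the local Lipschitz constant of $\kappa\Phi(z,\cdot)$ at $x$ is at most $c'/\mu(d(z,x))$. Since $\lambda\le\mu$, the local Lipschitz constant of $\alpha_z$ is at most $1+c'$ everywhere. As $X$ is a geodesic space, $\alpha_z$ is $(1+c')$-Lipschitz. ∎

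A Lipschitz family over $P$ induces a proper map $(P\times X)/\Gamma\to(TX|_P)/\Gamma$. We denote by $U_\alpha\in H^n_c((P\times X)/\Gamma)$ the pull-back of the Thom class.

A class $\beta\in H_k(P/\Gamma;\mathbf Q)$ lifts to an invariant locally finite cycle on $P$. The slant product with this cycle is a class $U_\alpha/\beta\in H^{n-k}(M;\mathbf Q)$. Such classes are *proper Lipschitz classes* in the sense of [C-G-M]. The definition there uses a fixed Euclidean target. To pass to it, choose a bundle $E$ over $M$ such that $TM\oplus E$ is trivial. Then replace $P$ by the total space of the pull-back of $E$ to $P$, and $\alpha_z(x)$ by $\alpha_z(x)+v$ with $v\in E_z$.

Let $U\in H^n_c((X\times X)/\Gamma)$ be the Thom class of the diagonal, oriented so that it restricts to the positive generator on each fiber $\{z\}\times X$.

**Lemma 4.3.** *If $\alpha$ is a Lipschitz family of degree one over $P$, then $U_\alpha$ is the restriction of $U$.*

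*Proof.* The bundle $(P\times X)/\Gamma\to P/\Gamma$ has a compact base. Its fiber $X$ has compactly supported cohomology $\mathbf Z$, concentrated in degree $n$. By the Leray spectral sequence, a class in $H^n_c$ of the total space is determined by its restrictions to the fibers. Both classes restrict to the positive generator. ∎

**Theorem 4.4.** *Let $M$ be a reflection manifold over $N$. Every class in $H^*(M;\mathbf Q)$ that vanishes on each chamber is a proper Lipschitz class. In particular, this holds for all classes of degree greater than the cohomological dimension $\operatorname{cd}\pi$.*

*Proof.* The complement of $Z/\Gamma$ in $M$ is the disjoint union of the interiors of the chambers. So a class $\xi$ of degree $j$ that vanishes on each chamber comes from
$$H^j(M,M\setminus(Z/\Gamma);\mathbf Q)\cong H_{n-j}(Z/\Gamma;\mathbf Q).$$
Thus $\xi$ is Poincaré dual to some $\beta\in H_{n-j}(Z/\Gamma;\mathbf Q)$. Up to sign, Poincaré duality is the slant product with $U$. By Theorem 4.2 and Lemma 4.3 we obtain $\xi=\pm U_\alpha/\beta$.

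The last assertion follows since every chamber is a $K(\pi,1)$. ∎

## §5 Application to the Novikov Conjecture

The main theorem of [C-G-M] states that the higher signature defined by a Lipschitz cohomology class is an oriented homotopy invariant. Together with Theorem 4.4 and Poincaré duality this gives the following.

**Corollary 5.1.** *Let $M$ be an $n$-dimensional reflection manifold over $N$, and let $g:M'\to M$ be a homotopy equivalence of closed smooth manifolds. Then $g$ preserves the rational Hirzebruch classes $L_i$ with $4i<n-\operatorname{cd}\pi$.*

Next we consider the equivariant condition of [Dr1]. Let $\nu X$ be the Higson corona. The degree of a map $f:\nu X\to S^{n-1}$ is the degree of the composition
$$H^{n-1}(S^{n-1})\xrightarrow{f^*}\check H^{n-1}(\nu X)\xrightarrow{\delta}H^n_c(X).$$
The manifold $X$ is called *$\Gamma$-hypereuclidean* if there is a map $f$ of degree one for which the image of $f^*$ is fixed by $\Gamma$. Below $H^{st}_*$ denotes Steenrod homology.

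**Theorem 5.2.** *Let $M$ be a reflection manifold over $N$, and assume that $\partial\tilde N$ is connected. Then $X$ is $\Gamma$-hypereuclidean. Moreover, $X$ has a metrizable $\Gamma$-equivariant compactification $X\cup\partial X$, dominated by the Higson compactification, for which the boundary homomorphism*
$$H^{lf}_n(X;\Lambda)\to H^{st}_{n-1}(\partial X;\Lambda),\qquad \Lambda=\mathbf Z,\ \mathbf Q,$$
*is a $\Gamma$-equivariant split monomorphism.*

*Proof.* Consider the functions
$$x\mapsto \frac{d(x,X\setminus h)}{1+\ell_C(x)},\qquad h\in\mathcal H(C),$$
for all faces $C$. They are bounded and form a countable $\Gamma$-invariant set. By Lemma 2.3 their local Lipschitz constants tend to zero at infinity. Together with $C_0(X)$ they define a metrizable equivariant compactification $X\cup\partial X$, which is dominated by the Higson compactification.

Each $\phi_{C,h}$ differs from one of these functions by a term that vanishes at infinity. So it extends continuously over $\partial X$. By the formula for $\Phi$ we obtain a continuous equivariant map
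$$Z\times\partial X\to S(TX),\qquad (z,\eta)\mapsto f_z(\eta)=\kappa\Phi(z,\eta).$$
The map $\alpha_z$ extends to a map of the pair $(X\cup\partial X,\partial X)$ to the radial compactification of $T_zX$, and the extension equals $f_z$ on $\partial X$. Hence $f_z$ has degree one.

The boundary of each chamber is connected, and adjacent chambers share a face. So $Z$ is connected, and all the maps $f_z:\partial X\to S(TX)$ are homotopic to each other.

The group $\Gamma$ preserves the orientation, so it acts trivially on the homology and cohomology of $S(TX)\simeq S^{n-1}$. For $\gamma\in\Gamma$ we have
$$f_z\circ\gamma=\gamma\circ f_{\gamma^{-1}z}\simeq\gamma\circ f_z .$$
It follows that the image of $f_z^*$ in $\check H^{n-1}(\partial X)$ is fixed by $\Gamma$. Composing $f_z$ with the equivariant map $\nu X\to\partial X$, we see that $X$ is $\Gamma$-hypereuclidean.

For the same reason the homomorphism $(f_z)_*:H^{st}_{n-1}(\partial X;\Lambda)\to\Lambda$ is $\Gamma$-invariant. Since $f_z$ has degree one, it is a left inverse of the boundary homomorphism. ∎

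The Descent Principle is stated in [Dr1, §5] in the following form, with a reference to [D-F]; it goes back to [F-W]. Suppose that the universal cover of a closed aspherical manifold with fundamental group $\Gamma$ has a metrizable equivariant compactification whose rational boundary homomorphism is an equivariant split monomorphism. Then the Novikov Conjecture holds for $\Gamma$. We do not assume this statement.

**Corollary 5.3.** *The Descent Principle in this form is equivalent to the Novikov Conjecture for all geometrically finite groups.*

*Proof.* The fundamental group of a closed aspherical manifold is geometrically finite. So the conjecture implies the principle.

Conversely, let $B\pi$ be a finite simplicial complex of dimension $k$. Let $N$ be its smooth regular neighborhood in $\mathbf R^n$ with $n\ge2k+3$. By general position $\partial N$ is connected and $\pi_1(\partial N)\to\pi$ is onto. Hence $\partial\tilde N$ is connected. By Theorem 5.2 the principle applies to the reflection manifold over $N$, and gives the conjecture for $\Gamma$. Since the assembly map is natural, the conjecture passes to the retract $\pi$. ∎

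REMARK. We do not regard Corollary 5.3 as a proof of the Novikov Conjecture. The descent arguments known to us need a splitting that is coherent in a family over the whole manifold, and not only a splitting of one homology group. Theorem 4.2 gives such a family over the walls. The next section shows that in general it cannot be extended.

## §6 Hypereuclidean manifolds can contain expanders

We say that a space *contains an expander* if the graphs $Y_m$ of some expander sequence of bounded degree embed into it coarsely, with common control functions. The following theorem of Osajda [Os] relies on Sapir's embedding theorem [Sa] and refines a construction of Gromov [G2]: *there is a finite aspherical 2-complex whose fundamental group contains an expander.*

The next lemma is the obstruction from [Dr2]. We include a proof for our definition of a family.

**Lemma 6.1.** *If $X$ contains an expander, then there is no Lipschitz family of degree one over $P=X$.*

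*Proof.* Suppose that $\alpha$ is such a family, and let $j:Y_m\to X$ be the embeddings. Consider the vector field
$$v(z)=\frac1{|Y_m|}\sum_{y\in Y_m}\alpha_z(j(y)).$$
Fix $y_0\in Y_m$ and put $v_0(z)=\alpha_z(j(y_0))$. For fixed $m$ the difference $v-v_0$ is bounded, while $|v_0(z)|\to\infty$ as $z\to\infty$. So $v$ and $v_0$ pull back the Thom class of $TX$ to the same class in $H^n_c(X)$. By Lemma 4.3 this class is the restriction of $U$ to $X\times\{j(y_0)\}$, which is a generator. Hence $v(z)=0$ for some $z$.

For this $z$ the map $\alpha_z\circ j:Y_m\to T_zX$ has mean zero, and its Lipschitz constant does not depend on $m$. By the Poincaré inequality for expanders,
$$\frac1{|Y_m|}\sum_{y\in Y_m}|\alpha_z(j(y))|^2\le c_0,$$
where $c_0$ does not depend on $m$. Therefore at least half of $Y_m$ is mapped into a ball $B_R(z)$, with $R$ independent of $m$. The preimages of such balls have bounded diameter, and hence bounded cardinality. This is impossible, since $|Y_m|\to\infty$. ∎

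**Theorem 6.2.** *For every $n\ge4$ there is a closed smooth aspherical $n$-manifold $M=X/\Gamma$ such that*

(a) *$X$ is hypereuclidean and $\Gamma$-hypereuclidean;*

(b) *$X$ contains an expander, so it does not embed coarsely in the Hilbert space and it is not asymptotically piecewise Euclidean;*

(c) *there is a Lipschitz family of degree one over the walls, but there is none over $X$.*

*Proof.* Take the 2-complex from Osajda's theorem, and let $\pi$ be its fundamental group. Let $N$ be an oriented $n$-dimensional handlebody with handles of index at most 2 that is homotopy equivalent to this complex. Dually, $N$ is obtained from a collar of $\partial N$ by attaching handles of index at least $n-2\ge2$. Hence $\partial N$ is connected and $\pi_1(\partial N)\to\pi$ is onto. So $\partial\tilde N$ is connected.

Let $M$ be the reflection manifold over $N$. Then (a) follows from Theorems 3.1 and 5.2.

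The subgroup $\pi\subset\Gamma$ acts on $X$ properly by isometries, so it embeds coarsely in $X$. Thus $X$ contains an expander, and it does not embed coarsely in the Hilbert space. By [Dr1, Theorem 7.3] it is not asymptotically piecewise Euclidean. That theorem is stated for isometric embeddings of the graphs, and its proof applies to coarse embeddings with two changes. One rescales the upper Lipschitz bound, and one composes the logarithmic bound on the control function $f$ with the lower control function of the embeddings.

Finally, (c) follows from Theorem 4.2 and Lemma 6.1. ∎

A hypereuclidean manifold is hyperspherical. So Theorem 6.2 gives a negative answer to both versions of Problem 6.6 of [Dr1].

**Problem 6.3.** *Suppose that $\pi$ embeds coarsely in the Hilbert space. Is every rational cohomology class of a reflection manifold over $N$ a proper Lipschitz class?*
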